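# Verifying Instrumental Variable Designs with Negative Controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Negative control tests are built to refute an instrumental variable (IV) design, but they are usually reported to support one. We determine when they can do so. The conventional test verifies an IV in every population if and only if the IV responds monotonically to some index of what the negative controls measure. Under this condition, and an observable lower bound on proxy quality, we derive the sharp identified set for the strength of the violation and sharp bounds on the bias. The results use no completeness condition, bridge function, or sensitivity parameter. The outcome may depend on the unobserved threat in any way. We give finite-sample confidence intervals whose length is of optimal order.

---

Researchers who use an instrumental variable (IV) often check that it is unrelated to a placebo variable, such as a lagged outcome. Danieli, Nevo, Walk, Weinstein, and Zeltzer (2023) give these checks a theory. They treat the placebo as a *negative control*, a proxy for an unobserved threat, and prove that a failed test refutes the design. They also warn that a passed test carries no such guarantee, since a small imbalance in the proxy can conceal a large violation. This paper establishes when a passed test does verify the design, and how much bias a given imbalance leaves possible.

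For concreteness, take Martin and Yurukoglu (2017), who instrument Fox News viewership with channel position. The threat is local conservativeness, and the negative control is an earlier Republican vote share. The test could pass for two wrong reasons. Cable companies might favor Fox in both the most and the least conservative places, so that imbalances cancel. Or the earlier vote share might barely reflect conservativeness.

The first possibility disappears if channel position and the earlier vote share each respond to conservativeness in one direction. We call this *monotone selection*. The second can be checked with data. If the earlier and later vote shares are linked only through conservativeness, then the extent to which one predicts the other is a lower bound on the quality of the proxy. We call a variable used in this way a *witness*.

We obtain four results. First, monotone selection is necessary as well as sufficient for the conventional test to verify an IV. This holds for any number of negative controls (Theorem 1).

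Second, we characterize exactly how strongly the IV can depend on the threat (Theorem 2). In particular, its distance from a randomly assigned IV is at most the imbalance divided by an observable measure of proxy strength.

Third, we convert imbalance into bias (Theorems 3 and 4). If the structural error and a single negative control are standard normal with correlation $\rho>0$, then

$$
2\rho-\frac1\rho\;\le\;\frac{\text{bias}}{\text{imbalance}}\;\le\;\frac1\rho ,
$$

and neither endpoint can be improved. Thus a passed test implies no bias. A failed test implies bias if $\rho^2>1/2$, but not if $\rho^2<1/2$.

Fourth, verification is possible uniformly and at the parametric rate (Theorem 5). A researcher who does not assume that the IV is valid pays, in interval length, a factor equal to the inverse of the proxy strength. No method can pay less, up to a constant.

This paper adds to work on proxies for unobserved confounders. Nonparametric identification has relied on completeness, together with two proxies (Miao, Geng, and Tchetgen Tchetgen 2018), a known error distribution (Kuroki and Pearl 2014; Vollmer, Pfister, and Weichwald 2026), or selection on the potential outcome itself (Park, Richardson, and Tchetgen Tchetgen 2024). Completeness cannot be tested (Canay, Santos, and Shaikh 2013). Ghassami et al. (2026) drop it, but their bounds assume a nonnegative bridge function. Other approaches specify how the confounding of the placebo compares with that of the outcome (Chalak 2019; Rohde and Hazlett 2023). Arguments from faithfulness alone give no uniform guarantee (Robins et al. 2003). Our assumptions are different from all of these, and they are informative with one binary proxy for a continuous threat.

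The paper also builds on work that uses order restrictions. Rosenbaum (1989) used monotonicity to show that tests based on unaffected outcomes have power against hidden bias. The sufficiency half of Theorem 1 is in that spirit and follows from Chebyshev's covariance inequality. D'Haultfœuille (2010) obtains bounds when selection is monotone in the outcome and an observed variable. Chetverikov and Wilhelm (2017) show that monotonicity reduces ill-posedness in nonparametric IV. Our bounds extend the linear errors-in-variables bounds of Frisch (1934) and Klepper and Leamer (1984). The closest technique is that of D'Haultfœuille, Gaillac, and Maurel (2022), who use the convex order and ratios of integrated quantiles for data combination. To our knowledge, the necessity result and the sharp sets below are new.

Section I describes current practice. Section II presents the theory. Section III gives guidance on implementation, and Section IV concludes. Proofs are in Appendix A.

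## I. Current Practice

Three findings from the survey in Danieli et al. (2023) shape our setup. First, about half of highly cited IV papers report a falsification test. Three quarters of these use a *negative control outcome* (NCO), which is tested against the IV. We therefore focus on NCOs.

Second, the usual test is a linear regression of the NCO on the IV and the controls. We therefore ask what can be learned from the covariance between the IV and the NCOs. Nonlinear tests are covered by listing transformations of an NCO as additional NCOs.

Third, papers use few negative controls, and about a third use only one. The existing converse results are then very restrictive. With one binary NCO, completeness forces the threat to take at most two values. A bridge function forces the mean outcome to be affine in the conditional mean of the NCO.

## II. Theory of Verification in IV Settings

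All real random variables have finite variance. Controls are explicit in Section II.C. The other results apply within a control cell.

### A. The Threat and the Target

Let $Z$ be a scalar IV, $X$ the treatment, $Y$ the outcome, and $Y(x)$ the potential outcome. Let $U$ be the unobserved threat. It may affect $Z$, violating independence, or be affected by $Z$, violating exclusion. Danieli et al. call the condition $Z\perp Y(x)\mid U$ *latent IV validity*.

Define the *latent propensity* $\pi=E[Z\mid U]$. A researcher who observed $U$ and controlled for it would obtain

$$
\beta_U=\frac{E[(Z-\pi)Y]}{E[(Z-\pi)X]},
$$

where we assume that the denominator is nonzero. Under latent IV validity and a constant effect, $\beta_U$ is that effect. If $Z$ and $X$ are binary and the assumptions of the local average treatment effect theorem hold given $U$, then $\beta_U$ is a positively weighted average of complier effects (Angrist and Imbens 1995).

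For any variable $T$, call $B(T)=\operatorname{Cov}(\pi,T)$ its *bias*. Then $\beta_U$ is the value of $\beta$ that solves

$$
\operatorname{Cov}(Z,Y-\beta X)=B(Y-\beta X). \tag{1}
$$

The ordinary IV estimand sets the right side to zero. Bounds on $B$ therefore give bounds on $\beta_U$.

### B. Negative Controls and Witnesses

Let $W\in\mathbb R^d$ collect the NCOs, and let $V$ be an observed vector of witnesses. Define

$$
K=E[W\mid U],\qquad m=E[W\mid V],\qquad \Delta=\operatorname{Cov}(Z,W).
$$

We call $\Delta$ the *imbalance*. Both $m$ and $\Delta$ are identified from the data.

**Assumption 1 (Proxy).** $E[W\mid U,Z]=K$ and $E[W\mid U,V]=K$.

The first part is the mean version of the NCO assumption of Danieli et al. The second says that the witnesses predict the NCOs only through $U$. In their graphical illustrations of NCO tests, $U$ is the only parent of the NCO, so both parts hold with $V=(X,Y)$.

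Two variables $R,S$ are *comonotone* if $(R-R')(S-S')\ge0$ almost surely, where $(R',S')$ is an independent copy.

**Assumption 2 (Monotone selection).** For some unknown $a\ne0$, the variables $\pi$ and $a'K$ are comonotone.

With one threat and one NCO, it suffices that $\pi$ and $K$ are each monotone in $U$, in either direction. With several threats, it suffices that $K=\Lambda U$ for an invertible matrix $\Lambda$ and that $\pi$ is a monotone function of a linear index of $U$. This includes logit and probit selection on latent factors.

**Assumption 3 (Relevance).** The matrix $M=\operatorname{Var}(m)$ is nonsingular.

This is an observable counterpart of what Danieli et al. call $U$-comparability. With one NCO, it holds if the NCO is correlated with some witness.

### C. When a Passed Test Verifies the Design

We first show that Assumption 2 is the exact requirement. Fix a set of types $u$ and functions $\pi(u)$ and $K(u)$, where the values of $K$ do not lie in a hyperplane. A *population* consists of finitely many control cells $C$. Each cell has a finitely supported distribution of types with $\operatorname{Var}(K\mid C)$ nonsingular. In every population, $E[Z\mid U,C]=\pi(U)$ and $E[W\mid U,Z,C]=K(U)$. The conventional test with cell fixed effects passes when $E[\operatorname{Cov}(Z,W\mid C)]=0$.

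**Theorem 1.** *The following are equivalent.*

1. *In every population that passes the test, $\pi$ is constant within each cell.*
2. *There is $a\ne0$ such that $\big(\pi(u)-\pi(u')\big)\,a'\big(K(u)-K(u')\big)\ge0$ for all types $u,u'$.*

*If condition 2 fails, some population passes the test exactly, satisfies latent IV validity and Assumptions 1 and 3 in every cell, and has a biased IV estimand.*

The idea is that monotone selection gives every contribution to $a'\Delta$ the same sign, so nothing cancels. Without it, the contributions point in all directions, and some population balances them exactly.

The sufficiency part extends to general controls. It gives a converse to Corollary 2 of Danieli et al.

**Corollary 1.** *Suppose that Assumptions 1–3 hold conditional on controls $C$, with a common $a$, and that $E[Z\mid C]$ is linear in $C$. If $Z$ has a zero coefficient in the population regression of each NCO on $(Z,C)$, then $E[Z\mid U,C]=E[Z\mid C]$. If $Z$ is also binary and $Z\perp Y(x)\mid U,C$, then $Z\perp Y(x)\mid C$.*

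### D. The Distance from a Valid Design

An imbalance is never known to be exactly zero, so a quantitative statement is needed. For a distribution $\mu$ and a variable $S$, let $\mathrm{MC}_\mu(S)$ be the largest covariance that a variable with distribution $\mu$ can have with $S$. Write $\mu\le_{cx}F$ if every convex function has a weakly smaller mean under $\mu$ than under $F$.

**Theorem 2.** *Fix the distribution $F$ of $Z$, the distribution of $(V,W)$, and the imbalance $\Delta$. There is a design with these inputs that satisfies Assumptions 1 and 2 and has $\pi\sim\mu$ if and only if*

1. *$\mu\le_{cx}F$;*
2. *$a'\Delta\le \mathrm{MC}_\mu(a'W)$ for every $a$; and*
3. *$a'\Delta\ge \mathrm{MC}_\mu(a'm)$ for some $a\neq0$.*

*The design can be chosen so that $W\perp(Z,V)\mid U$.*

Condition 2 says that the IV must depend on the threat enough to produce the imbalance. Condition 3 is the converse: it cannot depend on the threat so much that it would have produced a larger one. If $m$ is constant, condition 3 is vacuous. This is why a witness is needed.

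To summarize the result in one number, let $\delta=\frac12E|\pi-E\pi|$. For binary $Z$, the total variation distance between the distribution of $(U,Z)$ and the product of its marginals is $2\delta$. Hence reassigning the IV for a share $2\delta$ of the units can make it independent of $U$.

For a variable $S$ with quantile function $Q_S$, define

$$
L_S(p)=\int_{1-p}^1Q_S(u)\,du-p\,E[S],\qquad g(S)=\inf_{0<p<1}\frac{L_S(p)}{p(1-p)} .
$$

The *gap* $g(S)$ is the smallest difference in means between an upper part of the distribution and the remaining lower part. It is positive unless $S$ is constant.

**Corollary 2.** *Under Assumptions 1–3,*

$$
\delta\le\sup_{a\ne0}\frac{a'\Delta}{g(a'm)} . \tag{2}
$$

*The right side is the supremum of $\delta$ over all designs with the given $\Delta$ and distribution of $(V,W)$. With one NCO, $\delta\le|\Delta|/|\operatorname{Cov}(W,\psi(V))|$ for every function $\psi$ with values in $[0,1]$.*

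Theorem 2 is sharp given its stated inputs, which omit the association between $Z$ and $V$. In the following case it is sharp given the entire distribution of the data.

**Corollary 3.** *Let $Z$ be binary. Let $W$ be the indicators of all but one value of a finitely valued NCO. Impose Assumptions 1 and 2, but require the witness condition only among units with $Z=0$. Suppose that the distribution of $U$ given $Z=1$ has a square-integrable density $r$ with respect to its distribution given $Z=0$.*

*Then a distribution $\mu$ for $r$ given $Z=0$ is compatible with the distribution of $(Z,V,W)$ if and only if it is supported on $[0,\infty)$, has mean one, and satisfies conditions 2 and 3 of Theorem 2. These conditions are evaluated given $Z=0$, with $\Delta$ replaced by $E[W\mid Z=1]-E[W\mid Z=0]$.*

### E. The Size of the Bias

Let $T$ be a function of $V$, such as $Y-\beta X$. We begin with one NCO.

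**Definition 1 (Cut).** A *cut* is a function $c(V,W)$ with values in $[0,1]$ and $0<E[c]<1$ such that, for some constant $\kappa$,

$$
E[c\,(W-\kappa)\mid V]\;\ge\;0\;\ge\;E[(1-c)(W-\kappa)\mid V]. \tag{3}
$$

A cut divides the population into a high group and a low group. At every value of the witnesses, the mean of the NCO is at least $\kappa$ in the first and at most $\kappa$ in the second. Under Assumption 3, every cut has $\operatorname{Cov}(c,W)>0$. Let $\Gamma$ be the set of ratios $\operatorname{Cov}(c,T)/\operatorname{Cov}(c,W)$ over all cuts. It depends only on the distribution of $(V,W)$.

**Theorem 3.** *Let $d=1$. Under Assumptions 1–3,*

$$
B(T)=\gamma\,\Delta\quad\text{for some }\gamma\text{ with }\inf\Gamma\le\gamma\le\sup\Gamma .
$$

*For each $\Delta\ne0$, every $\gamma\in\Gamma$ is attained by a design with the given distribution of $(V,W)$. If $V=T$ and $m$ is a nondecreasing function of $T$, then $\sup\Gamma=\sup_p L_T(p)/L_m(p)$.*

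For fixed $\kappa$, the constraints (3) are linear in $c$. Each endpoint is thus a one-dimensional search over linear-fractional programs.

If $E[W\mid T]$ is linear with slope $b_0>0$, the last part gives $\sup\Gamma=1/b_0$. This is Frisch's reverse-regression bound, now obtained without assuming that anything is linear in the threat.

With normal observables, there is a closed form for any number of NCOs. The threat and the IV need not be normal.

**Theorem 4.** *Suppose that $(V,W)$ is normal with a nonsingular covariance matrix, and that $T$ is a nonconstant linear function of $V$. Let $\Sigma=\operatorname{Var}(W)$, $b=\Sigma^{-1}\operatorname{Cov}(W,T)$, and $\sigma^2=\operatorname{Var}(T\mid W)$. Under Assumptions 1–3,*

$$
|B(T)-b'\Delta|\le\sigma\sqrt{\Delta'(M^{-1}-\Sigma^{-1})\Delta}. \tag{4}
$$

*Every value of $B(T)$ that satisfies (4) strictly is attained by a design with the given $\Delta$ and distribution of $(V,W)$.*

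The term $b'\Delta$ is the correction made by using the NCOs as controls. The right side bounds what that correction misses, and it involves only identified quantities.

Take $d=1$ and $V=T$, with unit variances and correlation $\rho>0$. Then $b=\rho$, $\sigma^2=1-\rho^2$, and $M=\rho^2$. So (4) becomes $B(T)/\Delta\in[2\rho-1/\rho,\,1/\rho]$, as stated in the introduction.

The sharpness claims in Corollary 2 and Theorems 3 and 4 leave the distribution of $Z$ free. Knowing that distribution may narrow the bounds. Appendix B shows that the designs attaining the bias bounds can be realized as causal models.

### F. Negative Control Instruments

A *negative control instrument* (NCI) $N$ is tested against the outcome, given the IV. Exchanging the roles of $Z$ and $Y$ gives a converse for this test too, with one further requirement.

Let $Z$ be binary and let $\omega=E[\pi(1-\pi)]$ measure overlap. Let $\theta=E[Y\mid Z=1]-E[Y\mid Z=0]$ be the reduced form. Let $\theta_U=E[(Z-\pi)Y]/\omega$ be the reduced form controlling for $U$.

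**Proposition 1.** *Suppose that $\omega>0$. Suppose that, given each $Z=z$, Assumptions 1–3 hold with $Y$ in place of $Z$ and a scalar $N$ in place of $W$. With $m_z=E[N\mid V,Z=z]$,*

$$
|\theta-\theta_U|\le\frac2\omega\sum_{z}P(Z=z)\,\frac{|\operatorname{Cov}(Y,N\mid Z=z)|}{g(m_z)} .
$$

A natural witness here is a second NCI. Overlap cannot be dropped, as Appendix B shows. The two tests are therefore not symmetric: an NCO test can verify a design without any assumption on overlap, and an NCI test cannot.

## III. Implementation Guidance

### A. Choosing Negative Controls and Witnesses

Researchers should first list the threats and argue that the IV responds to an index of them in one direction. They should then choose as many NCOs as there are threats.

Surplus proxies, including NCIs, can serve as witnesses if they satisfy Assumption 1. Adding a witness never lowers $g(a'm)$, so it never loosens (2). However, $U$ must contain every source of dependence between $W$ and $V$. A variable that shares a measurement error with the NCO is not a valid witness.

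### B. Confidence Intervals

Suppose that $Z$, $X$, $Y$, and the components of $W$ lie in $[0,1]$. Suppose also that $|\beta_U|\le1$, as when $\beta_U$ is an average effect of a binary treatment. We observe $n\ge2$ independent units.

Choose functions $\psi=(\psi_1,\dots,\psi_q)$ of the witnesses, with values in $[0,1]$. They may be fitted by any method on a separate sample. Define the *proxy strength* and the *first stage* by

$$
s=\min_{\|a\|_1=1}\|\operatorname{Cov}(\psi,W)\,a\|_\infty,\qquad f=\operatorname{Cov}(Z,X).
$$

Hats denote plug-in estimates based on unbiased sample covariances. Set $J=d(q+1)+2$ and

$$
\epsilon=\sqrt{\frac{\log(2J/\alpha)}{2\lfloor n/2\rfloor}},\qquad 
\hat\delta=\frac{\|\hat\Delta\|_\infty+\epsilon}{\hat s-\epsilon},
$$

with $\hat\delta=\infty$ if $\hat s\le\epsilon$. The interval is

$$
I=\Big\{\beta\in[-1,1]:\ \big|\widehat{\operatorname{Cov}}(Z,Y)-\beta\hat f\big|\le2(\hat\delta+\epsilon)\Big\}.
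$$

**Theorem 5.**

1. *Under Assumptions 1 and 2, with probability at least $1-\alpha$, we have $\delta\le\hat\delta$, $\beta_U\in I$, and*

$$
\operatorname{length}(I)\le\frac{16\|\Delta\|_\infty+34\,\epsilon}{s\,|f|}.
$$

2. *Let $d=q=1$. For every $s\in(0,1/8]$ and $f\in(0,1/4]$, there is a valid IV design with this strength and first stage that has the following property. Any interval that covers $\beta_U$ with probability at least $1-\alpha$ in all designs satisfying Assumptions 1–3 has length at least*

$$
\min\Big\{\frac14,\ \frac1{272\,s f\sqrt n}\Big\}
$$

*with probability at least $3/4-2\alpha$ in this design.*

### C. Interpreting the Results

The interval $I$ is valid whether or not the falsification test rejects. It involves no pretest, and it widens automatically when the proxy or the first stage is weak. When the IV is valid, its length is of order $1/(s|f|\sqrt n)$. The usual order is $1/(|f|\sqrt n)$, and part 2 shows that the extra factor $1/s$ is unavoidable.

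The informative summary of a placebo test is thus the imbalance relative to proxy strength. A large $p$-value does not distinguish a balanced IV from a weak proxy.

## IV. Conclusion

A passed negative control test verifies an IV in every population exactly when selection is monotone. Given a witness, the imbalance then determines how far the design can be from validity and how large its bias can be. Nothing in the argument requires $X$ to differ from $Z$. The results therefore also apply to placebo tests of unconfoundedness.

The guarantees have limits. Assumptions 1 and 2 must be defended on substantive grounds, and they cover only the threats that the NCOs measure. The interval in Theorem 5 has optimal order, but its constants are conservative. We have not derived sharp bias bounds for several non-normal NCOs, or finite-sample intervals with continuous controls.

## Appendix A. Proofs

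### Auxiliary Lemmas

We use the following classical rearrangement facts, due to Hardy and Littlewood and to Hoeffding and Fréchet (see Rüschendorf 2013).

- **(F1)** $L_S(p)$ is the maximum of $\operatorname{Cov}(\psi,S)$ over variables $\psi\in[0,1]$ with mean $p$. A maximizer can be chosen as a function of $S$. The function $L_S$ is concave and vanishes at $0$ and $1$. It is positive in between unless $S$ is constant.
- **(F2)** For any $R$ and $S$,
$$
\operatorname{Cov}(R,S)=\int\operatorname{Cov}(1\{R>t\},S)\,dt\le\int L_S\big(P(R>t)\big)\,dt,
$$
with equality if and only if $R$ and $S$ are comonotone. Hence $\mathrm{MC}_\mu(S)=\int L_S\big(\mu((t,\infty))\big)\,dt$.

In particular, comonotone variables have positive covariance unless one of them is constant.

**Lemma 1.** *For any $S$ and $V$, $L_{E[S\mid V]}\le L_S$. For any variable $\psi\in[0,1]$, $g(S)\ge|\operatorname{Cov}(\psi,S)|$.*

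*Proof.* The maximizer in (F1) for $E[S\mid V]$ is a function of $V$, so it has the same covariance with $S$. This proves the first claim.

For the second, let $p=E\psi\in(0,1)$. Concavity gives, for every $t\in(0,1)$,

$$
L_S(t)\ge\min\Big\{\frac tp,\frac{1-t}{1-p}\Big\}L_S(p)\ge t(1-t)\operatorname{Cov}(\psi,S).
$$

Apply the same argument to $1-\psi$. ∎

From now on, write $p_t=P(\pi>t)$.

**Lemma 2.** *Under Assumptions 1 and 2, with $a$ as in Assumption 2,*

$$
a'\Delta\ge\int L_{a'm}(p_t)\,dt\ge g(a'm)\,\delta .
$$

*Proof.* Assumption 1 gives $\Delta=\operatorname{Cov}(\pi,K)=\operatorname{Cov}(\pi,W)$ and $m=E[K\mid V]$. By (F2), $a'\Delta=\int L_{a'K}(p_t)\,dt$. Lemma 1 then gives the first inequality. The second follows from the definition of $g$ and

$$
\int p_t(1-p_t)\,dt=\tfrac12E|\pi-\pi'|\ge\delta,
$$

where $\pi'$ is an independent copy of $\pi$. ∎

A *cut for $a$* is a function $c(V,W)$ that satisfies Definition 1 with $a'W$ in place of $W$ in (3). Condition (3) is then equivalent to

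$$
E[c\,(a'W-\kappa)\mid V]\ge(a'm-\kappa)_+ . \tag{5}
$$

**Lemma 3.**

1. *Under Assumptions 1 and 2, $c_t=P(\pi>t\mid V,W)$ is a cut for $a$ whenever $0<p_t<1$.*
2. *Every cut for $a$ satisfies $\operatorname{Cov}(c,a'W)\ge L_{a'm}(E[c])$.*
3. *Let $c$ be a cut for $a\neq0$, and let $\lambda\in\mathbb R$. There is a design with the given distribution of $(V,W)$ that satisfies Assumptions 1 and 2 and has $\Delta=\lambda\operatorname{Cov}(c,W)$ and $B(T)=\lambda\operatorname{Cov}(c,T)$.*

*Proof.* (1) By comonotonicity, there is $\kappa$ such that $a'K\ge\kappa$ on $\{\pi>t\}$ and $a'K\le\kappa$ on its complement. Using $E[W\mid U,V]=K$ and Jensen's inequality,

$$
\begin{aligned}
E[c_t(a'W-\kappa)\mid V]&=E[1\{\pi>t\}(a'K-\kappa)\mid V]\\
&=E[(a'K-\kappa)_+\mid V]\ge(a'm-\kappa)_+ .
\end{aligned}
$$

(2) Let $p=E[c]$. By (5),

$$
\begin{aligned}
\operatorname{Cov}(c,a'W)&=E[c(a'W-\kappa)]-pE[a'm-\kappa]\\
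&\ge(1-p)E(a'm-\kappa)_++pE(\kappa-a'm)_+ .
\end{aligned}
$$

The last expression is at least $E[(\psi-p)(a'm-\kappa)]=\operatorname{Cov}(\psi,a'm)$ for every $\psi\in[0,1]$ with mean $p$. Now use (F1).

(3) Given $(V,W)$, draw a binary $A$ with mean $c(V,W)$. Set $U=(A,V)$ and $Z=\lambda A+\zeta$, where $\zeta$ is independent noise with mean zero and positive variance. Then $\pi=\lambda A$ and $W\perp(Z,V)\mid U$. By (3), $a'K\ge\kappa$ when $A=1$ and $a'K\le\kappa$ when $A=0$. So Assumption 2 holds with $a$ or $-a$. The two covariances follow from $E[A\mid V,W]=c$. ∎

### Proof of Theorem 1 and Corollary 1

Suppose that condition 2 holds. In every cell, $\operatorname{Cov}(Z,a'W\mid C)=\operatorname{Cov}(\pi,a'K\mid C)\ge0$. If the test passes, all these covariances are zero. Since $a'K$ is nonconstant in each cell, (F2) implies that $\pi$ is constant there.

Suppose instead that condition 2 fails. Let

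$$
\mathcal D=\Big\{\tfrac14\big(\pi(u)-\pi(u')\big)\big(K(u)-K(u')\big):\ \pi(u)\ne\pi(u')\Big\}.
$$

No $a\neq0$ satisfies $a'x\ge0$ for all $x\in\mathcal D$. By the supporting hyperplane theorem, zero is interior to the convex hull of $\mathcal D$. It is therefore interior to the convex hull of finitely many points $x_j\in\mathcal D$.

Each $x_j$ equals $\operatorname{Cov}(\pi,K)$ under the uniform distribution $P_j$ on the corresponding pair of types. Let $P^*$ be a finitely supported distribution under which $\operatorname{Var}(K)$ is nonsingular. Under $(1-\eta)P_j+\eta P^*$ with $0<\eta<1$, the matrix $\operatorname{Var}(K)$ is nonsingular and $\pi$ is nonconstant. The covariance $x_j^\eta$ of $\pi$ and $K$ under this mixture tends to $x_j$ as $\eta\to0$. Hence, for small $\eta$, there are probability weights $w_j$ with $\sum_jw_jx_j^\eta=0$.

Use these mixtures as cells, with probabilities $w_j$. The resulting population passes the test, so condition 1 fails. For the last claim, let $Z$ and $W$ equal $\pi(U)$ and $K(U)$ plus independent noise. Take $X=Z$, $Y(x)=\pi(U)$, and $V=K(U)$. The treatment has no effect, yet $E[\operatorname{Cov}(Z,Y\mid C)]=E[\operatorname{Var}(\pi\mid C)]>0$.

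For Corollary 1, linearity of $E[Z\mid C]$ and the Frisch–Waugh–Lovell theorem show that the coefficients are proportional to $E[\operatorname{Cov}(Z,W\mid C)]$. Assumptions 1 and 3 make $a'K$ nonconstant given $C$, so the first paragraph applies. For binary $Z$ it gives $Z\perp U\mid C$. Together with $Z\perp Y(x)\mid U,C$, this implies $Z\perp Y(x)\mid C$. ∎

### Proof of Theorem 2

*Necessity.* Condition 1 is Jensen's inequality. Condition 2 follows from $\Delta=\operatorname{Cov}(\pi,W)$. Condition 3 is the first inequality of Lemma 2.

*Sufficiency.* We reveal information about $W$ gradually, until the imbalance is exactly what monotone selection would produce.

Let $\upsilon$ be uniform on $[0,1]$ and independent of $(V,W)$. For $\tau\in[0,1]$, put

$$
E_\tau=1\{\upsilon\le\tau\},\qquad G_\tau=(V,E_\tau,E_\tau W),\qquad K_\tau=E[W\mid G_\tau]=E_\tau W+(1-E_\tau)m .
$$

Then $K_0=m$ and $K_1=W$, and $\tau\mapsto K_\tau$ is continuous in $L^2$. By the Cauchy–Schwarz inequality,

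$$
|\mathrm{MC}_\mu(S)-\mathrm{MC}_\mu(S')|\le\operatorname{sd}(\mu)\,\|S-S'\|_2 .
$$

Hence the function

$$
h(\tau)=\max_{\|a\|_2=1}\big\{a'\Delta-\mathrm{MC}_\mu(a'K_\tau)\big\}
$$

is continuous. Condition 3 gives $h(0)\ge0$, and condition 2 gives $h(1)\le0$. Fix $\tau$ with $h(\tau)=0$, and let $a^*$ attain the maximum.

Let $\mathcal B$ be the set of vectors $\operatorname{Cov}(\xi,K_\tau)$ over all couplings of $\xi\sim\mu$ with $K_\tau$. The set of couplings is convex and weakly compact. The covariance is affine on it, and is continuous because the marginals are fixed and have finite variance. So $\mathcal B$ is convex and compact, with support function $a\mapsto\mathrm{MC}_\mu(a'K_\tau)$. Since $h(\tau)=0$, we have $\Delta\in\mathcal B$.

Choose a coupling with covariance $\Delta$. Draw $\xi$ from its conditional distribution given $K_\tau$, using independent randomness. Then

$$
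\operatorname{Cov}(\xi,a^{*\prime}K_\tau)=a^{*\prime}\Delta=\mathrm{MC}_\mu(a^{*\prime}K_\tau),
$$

so $\xi$ and $a^{*\prime}K_\tau$ are comonotone by (F2).

By condition 1 and Strassen's (1965) theorem, there is a kernel that takes $\xi\sim\mu$ to $Z\sim F$ with $E[Z\mid\xi]=\xi$. Draw $Z$ from it, again using independent randomness, and set $U=(\xi,G_\tau)$. Then $\pi=\xi$ and $K=K_\tau$. Also $W\perp(Z,V)\mid U$, because $V$ is a component of $U$. Finally, $\operatorname{Cov}(Z,W)=\operatorname{Cov}(\xi,K_\tau)=\Delta$. ∎

### Proof of Corollary 2

Inequality (2) follows from Lemma 2. The last claim follows from Lemma 1 and $\operatorname{Cov}(m,\psi)=\operatorname{Cov}(W,\psi)$.

For sharpness, let $\Delta\ne0$ and fix $p\in(0,1)$. Put

$$
\lambda_p=\max_{\|a\|_2=1}\frac{a'\Delta}{L_{a'm}(p)} .
$$

Let $\mu$ place mass $p$ on $\lambda_p$ and mass $1-p$ on zero. Then $\mathrm{MC}_\mu(S)=\lambda_pL_S(p)$. Condition 3 of Theorem 2 holds at the maximizer. Condition 2 holds because $L_{a'm}\le L_{a'W}$. Taking $F=\mu$, we obtain a design with $\delta=p(1-p)\lambda_p$. The supremum over $p$ is the right side of (2). ∎

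### Proof of Corollary 3

The density $r$ is a strictly increasing function of $\pi$. Also,

$$
\operatorname{Cov}(r,K\mid Z=0)=E[W\mid Z=1]-E[W\mid Z=0].
$$

Necessity therefore follows as in Theorem 2.

For sufficiency, construct $(\xi,U,V,W)$ among units with $Z=0$ as in that proof. Among units with $Z=1$, reweight the distribution of $U$ by $\xi$ and keep the same distribution of $W$ given $U$. This reproduces $E[W\mid Z=1]$, which determines the distribution of the indicators $W$ in that group. Then draw $V$ from its observed distribution given $W$ and $Z=1$. The resulting design matches the data and has $r=\xi$. ∎

### Proof of Theorem 3

Replacing $Z$ by $-Z$ changes the signs of both $B(T)$ and $\Delta$, so we may take $a=1$. By (F2),

$$
B(T)=\int\operatorname{Cov}(c_t,T)\,dt,\qquad\Delta=\int\operatorname{Cov}(c_t,W)\,dt,
$$

where the integrals run over $\{t:0<p_t<1\}$. By Lemma 3, each $c_t$ is a cut and $\operatorname{Cov}(c_t,W)>0$. So either $B(T)=\Delta=0$, or $B(T)/\Delta$ is a weighted average of elements of $\Gamma$. Attainment follows from Lemma 3(3) with $\lambda=\Delta/\operatorname{Cov}(c,W)$.

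For the last claim, (F1) and Lemma 3(2) bound the ratio of any cut with mean $p$ by $L_T(p)/L_m(p)$. Let $c$ select the top fraction $p$ of $T$, splitting an atom if necessary. It satisfies (3), with $\kappa$ equal to the value of $m$ at the threshold. It attains both $L_T(p)$ and $L_m(p)$. ∎

### Proof of Theorem 4

Center all variables. For $x=(t,w)\in\mathbb R^{1+d}$, define the norm

$$
\|x\|_*^2=x'\operatorname{Var}(T,W)^{-1}x=\frac{(t-b'w)^2}{\sigma^2}+w'\Sigma^{-1}w .
$$

Let $R^2=\Delta'M^{-1}\Delta$. Then (4) says that $\|(B(T),\Delta)\|_*\le R$.

*The bound.* Let $L^0$ denote $L_S$ for a standard normal $S$. Every linear combination of $(T,W)$ with unit variance is standard normal. By (F2), its covariance with $\pi$ is at most $\int L^0(p_t)\,dt$. Taking the supremum over these combinations gives

$$
\|(B(T),\Delta)\|_*\le\int L^0(p_t)\,dt .
$$

Since $a'm$ is normal with variance $a'Ma$, Lemma 2 gives

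$$
\int L^0(p_t)\,dt\le\frac{a'\Delta}{\sqrt{a'Ma}}\le R .
$$

*Attainment.* Fix $x=(t,\Delta)$ with $u=\|x\|_*<R$, and choose $u_1\in(u,R)$. Let $G=(V,W)$ have covariance $\Omega$ and density $\phi$. Put

$$
y=E[G\mid(T,W)=x],\qquad a=M^{-1}\Delta .
$$

Then $y'\Omega^{-1}y=u^2$. Both $a'W$ and $a'm$ are linear functions of $G$. At $G=y$, the first equals $R^2$. The second has variance $R^2$, so by Cauchy–Schwarz it is at most $Ru$ at $G=y$.

For large $\ell$, set $\kappa=\ell Ru_1$ and $H=\{a'm>\kappa\}$. The ball of radius 2 around $\ell y$ then lies in $\{a'W>\kappa\}$ and is disjoint from $H$. Let $\phi_\ell$ be the minimum of $\phi$ on this ball. Let $e_\ell$ be $\phi_\ell$ times the volume of the unit ball. We have

$$
e_\ell=\exp\{-\ell^2u^2/2+O(\ell)\},\qquad \big\|E[G1_H]\big\|_2=O\big(\exp\{-\ell^2u_1^2/2\}\big).
$$

Hence $z=\ell y-E[G1_H]/e_\ell$ is within distance one of $\ell y$ for large $\ell$. Define

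$$
c=1_H+\frac{\phi_\ell}{\phi(G)}\,1\{\|G-z\|_2\le1\}.
$$

This function takes values in $[0,1]$, and $0<E[c]<1$. The event $H$ depends only on $V$. On $H$, $c=1$, so (5) holds with equality. Off $H$, the right side of (5) is zero and $c\,(a'W-\kappa)\ge0$. So $c$ is a cut for $a$. Moreover,

$$
E[cG]=E[G1_H]+e_\ell z=e_\ell\,\ell\,y .
$$

Thus $\operatorname{Cov}(c,(T,W))=e_\ell\,\ell\,x$. Lemma 3(3) with $\lambda=1/(e_\ell\,\ell)$ gives the required design. ∎

### Proof of Proposition 1

Let $h_z=E[Y\mid U,Z=z]$ and $\bar y_z=E[Y\mid Z=z]$. Then

$$
\omega(\theta_U-\theta)=E\big[\pi(1-\pi)\{(h_1-\bar y_1)-(h_0-\bar y_0)\}\big].
$$

Bound $\pi(1-\pi)$ by $\pi$ in the first term and by $1-\pi$ in the second. This gives

$$
\omega|\theta_U-\theta|\le\sum_zP(Z=z)\,E\big[\,|h_z-\bar y_z|\ \big|\ Z=z\big].
$$

Apply (2) within each group, noting that $g(-S)=g(S)$. ∎

### Proof of Theorem 5

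*Part 1.* Each of the $J$ sample covariances is a U-statistic of order two with a kernel in $[-\frac12,\frac12]$. By Hoeffding (1963), its error exceeds $\epsilon$ with probability at most $2\exp(-2\lfloor n/2\rfloor\epsilon^2)=\alpha/J$. Work on the event that no error exceeds $\epsilon$. On this event, $|\hat s-s|\le\epsilon$.

Scale the vector $a$ in Assumption 2 so that $\|a\|_1=1$. Lemma 1 gives $g(a'm)\ge s$, and Lemma 2 gives $s\delta\le\|\Delta\|_\infty$. Hence $\delta\le\hat\delta$.

Any $T$ with values in an interval of length two is within one of the midpoint. It therefore has $|B(T)|\le E|\pi-E\pi|=2\delta$. Applying this to $T=Y-\beta_UX$ and using (1) shows that $\beta_U\in I$.

For the length, note that $s\le1/4$ and $|f|\le1/4$. If $\epsilon>s/4$ or $\epsilon>|f|/2$, the claimed bound exceeds two and is trivial. Otherwise,

$$
\hat\delta+\epsilon\le\frac{2\|\Delta\|_\infty+4.25\,\epsilon}{s},\qquad|\hat f|\ge\frac{|f|}2 .
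$$

The length is at most $4(\hat\delta+\epsilon)/|\hat f|$, which gives the bound.

*Part 2.* Put $\nu=4s$ and $\tau=4f$. For $0\le\eta\le\tau/4$, define a design $P_\eta$ as follows. Let $U=\pm1$ with equal probability. Given $U$, let $Z$, $W$, and $D$ be independent binary variables with means $\frac12+\eta U$, $\frac12+\nu U$, and $\tau$. Set $X=ZD$, so that $D$ marks the compliers. The potential outcomes are binary and independent of $(Z,W)$ given $(U,D)$, with

$$
E[Y(1)\mid U,D]=\frac12+\frac U4-\frac\eta2,\qquad E[Y(0)\mid U,D]=\frac12+\frac U4-\frac\eta2+\frac{D\eta}{\tau}.
$$

These means lie in $[0,1]$. Assumptions 1–3 hold with $V=(X,Y)$, and $\beta_U=-\eta/\tau$. Under $P_0$ the IV is valid, the first stage is $f$, and the strength with $\psi=Y$ is $s$.

We have $E[U\mid Z,X]=2\eta(2Z-1)$. Substitution shows that $E[Y\mid Z,X]=1/2$ in each of the three cells of $(Z,X)$. So the distribution of $(Z,X,Y)$ does not depend on $\eta$. Moreover, $\operatorname{Cov}(U,Y\mid Z,X)=(1-4\eta^2)/4$, which gives

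$$
E[U\mid Z,X,Y]=2\eta(2Z-1)+\tfrac12(1-4\eta^2)(2Y-1).
$$

Thus $P(W=1\mid Z,X,Y)$ differs between $P_\eta$ and $P_0$ by at most $\nu(2\eta+2\eta^2)\le2.5\,\nu\eta$. Under $P_0$ it lies in $[\frac14,\frac34]$. The $\chi^2$ divergence for one observation is therefore at most $\frac{16}3(2.5\,\nu\eta)^2\le34\nu^2\eta^2$. This also bounds the Kullback–Leibler divergence. By Pinsker's inequality, the two samples are within total variation distance $\sqrt{17n}\,\nu\eta$.

Choose $\eta=\min\{\tau/4,\ 1/(17\nu\sqrt n)\}$, so that this distance is below $1/4$. Under $P_0$, any interval with the required coverage contains both $0$ and $-\eta/\tau$ with probability at least $3/4-2\alpha$. Its length is then at least $\eta/\tau$, which is the stated bound. ∎

## Appendix B. Examples and Counterexamples

**A binary NCO.** Let $Z$ and $W$ be binary, with $P(Z=1)=1/2$. Let the witness indicate the upper half of the outcome distribution. Suppose that the mean of $W$ differs by $0.01$ across values of the IV and by $0.4$ across values of the witness. Then $|\Delta|=0.0025$ and $g(m)=0.2$, so $2\delta\le0.025$. Under Assumptions 1 and 2, the design is within 2.5 percent of the units from one in which the IV is independent of the threat. The threat may be continuous, in which case completeness fails.

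**The extremal designs are causal models.** Take $V=T$ and any design built in Lemma 3(3). Fix $\beta$, and set $X=Z$ and $Y(x)=\beta x+T$. Since $T$ is a component of $U$, latent IV validity holds. The causal effect is $\beta$, and $\operatorname{Cov}(Z,Y-\beta X)=B(T)$. So a value of $\beta$ that requires an attainable bias cannot be excluded using this covariance, the imbalance, and the distribution of $(Y-\beta X,W)$.

**An NCI test needs overlap.** Take any observed distribution with $Y\perp(N,V)\mid Z$, nonconstant $m_z$, and $\theta\ne0$. The NCI test passes exactly. Now set $U=(Z,N,V)$ and $Y(x)=Y$ for all $x$. Latent IV validity holds. Because $E[Y\mid U,Z=z]$ is constant, every assumption of Proposition 1 holds except $\omega>0$. The treatment has no effect, so the entire reduced form is spurious.
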